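\documentclass[10pt]{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\usepackage{amsthm}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\WRP}{\mathrm{WRP}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Pc}{P_{\omega_1}}

\newtheorem{Th}{\bf THEOREM}[section]
\newtheorem{Lem}[Th]{\bf LEMMA}
\newtheorem{Pro}[Th]{\bf PROPOSITION}
\newtheorem{fact}[Th]{\bf FACT}
\newtheorem{Cor}[Th]{\bf COROLLARY}
\newtheorem{Obs}[Th]{\bf OBSERVATION}
\theoremstyle{definition} \newtheorem{Def}[Th]{\bf DEFINITION}
\theoremstyle{remark}\newtheorem{Rmk}[Th]{\bf REMARK}

\title{STATIONARY REFLECTION IN $P_{\omega_1}(\lambda)$ :\\ THE SINGULAR CARDINAL SPEAKS FOR ITSELF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\lambda$ be a singular cardinal of cofinality $\omega$. We show that if $\lambda$ carries a better scale, then some stationary subset of $\Pc(\lambda)$ reflects at no set of size less than $\lambda$. Hence the weak reflection principle $\WRP(\lambda)$ implies that (a) $\lambda^{\aleph_0} = \lambda^+$, and (b) $\square^\ast_\lambda$ fails. Shelah's theorem obtains these conclusions from $\WRP(\lambda^+)$. We also show, from a supercompact cardinal, that each of $\aleph_\omega$ and $\aleph_{\omega+1}$ can be the least cardinal at which $\WRP$ fails. So our hypothesis is strictly weaker than Shelah's, and it cannot be weakened to reflection at all smaller cardinals.
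\end{abstract}

\bigskip

\section{Introduction}

\subsection{One cardinal too many}

Let $\lambda \geq \omega_2$ be a cardinal, and $S$ be a stationary subset of $\Pc(\lambda)$, the collection of all countable subsets of $\lambda$. We say that $S$ {\it reflects at} $X$ if $\omega_1 \subseteq X \subseteq \lambda$ and $S \cap \Pc(X)$ is stationary in $\Pc(X)$. The {\it weak reflection principle} $\WRP(\lambda)$ states that each stationary subset of $\Pc(\lambda)$ reflects at a set of size $\aleph_1$.

Reflection has a strong effect on cardinal arithmetic. Veli\v{c}kovi\'c \cite{Vel} derived the Singular Cardinal Hypothesis (SCH) from a strengthening of $\WRP$, and Foreman and Todorcevic \cite{FT} derived it from the simultaneous reflection of four sets. Shelah \cite{Sh794} then showed that one set at a time is enough. His theorem may be put as follows (better scales are defined in Section 2).

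\begin{fact} {\rm (\cite{Sh794}, see also \cite{SV})} Let $\lambda$ be a singular cardinal of cofinality $\omega$ that carries a better scale. Then $\WRP(\lambda^+)$ fails.
\end{fact}

Sakai and Veli\v{c}kovi\'c \cite{SV} extended this to semistationary reflection, again at $\lambda^+$, and Sakai \cite{Sakai} found a route to SCH that avoids better scales.

To count the countable subsets of $\lambda$, Shelah thus reflects sets of countable subsets of $\lambda^+$. This leaves the following problem.

\medskip

{\it Does reflection in $\Pc(\lambda)$ itself suffice ? Or can $\WRP(\lambda)$ hold together with a failure of SCH at $\lambda$, or with $\square^\ast_\lambda$ ?}

\medskip

Behind it lies a question of compactness. By Shelah's Singular Compactness Theorem, a nonfree abelian group of singular size has a nonfree subgroup of smaller size. Must a stationary subset of $\Pc(\lambda)$, for $\lambda$ singular, similarly reflect at a smaller set ? We answer both questions when $\cf(\lambda) = \omega$. They arise naturally from Fact 1.1, but we do not claim that they have been posed in print.

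\subsection{Doing without the successor}

Our main result moves Fact 1.1 down from $\lambda^+$ to $\lambda$. It also rules out reflection at sets of every size below $\lambda$.

\begin{Th} Let $\lambda$ be a singular cardinal of cofinality $\omega$ that carries a better scale. Then there is a stationary subset of $\Pc(\lambda)$ that reflects at no set of size less than $\lambda$.
\end{Th}

\begin{Cor} Let $\lambda$ be a singular cardinal of cofinality $\omega$ such that $\WRP(\lambda)$ holds. Then $\lambda^{\aleph_0} = \lambda^+$, and $\square^\ast_\lambda$ fails.
\end{Cor}

\subsection{Neither more nor less}

By a theorem of Solovay, a $\lambda$-supercompact cardinal greater than $\cf(\lambda)$ is $\lambda^+$-supercompact. One might therefore suspect that $\WRP(\lambda)$ implies $\WRP(\lambda^+)$ when $\cf(\lambda) = \omega$, so that Corollary 1.3 would be Shelah's theorem in disguise. In the other direction, one might hope that reflection below $\lambda$ already gives reflection at $\lambda$. Neither implication is provable.

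\begin{Th} Each of the following is consistent, relative to a supercompact cardinal :
\begin{enumerate}[\rm (i)]
\item $\WRP(\omega_n)$ holds for $2 \leq n < \omega$, and $\square_{\aleph_\omega}$ holds, so that some stationary subset of $\Pc(\aleph_\omega)$ reflects at no set of size less than $\aleph_\omega$.
\item $\WRP(\aleph_\omega)$ holds and $\WRP(\aleph_{\omega+1})$ fails.
\end{enumerate}
\end{Th}

\subsection{Things borrowed and things new}

We follow the plan of \cite{Vel} and \cite{Sh794}. A countable set $x$ is compared with one member of a scale, and the outcome of the comparison is required to code $x \cap \omega_1$. Stationarity comes from an open game, of a kind that goes back to \cite{RS}, \cite{Vel} and \cite{FM}.

For $x \subseteq \lambda^+$, the member of the scale to use is the one indexed by $\sup x$. For $x \subseteq \lambda$ this ordinal is not available, and it cannot be recovered from the trace on $\lambda$ of a countable subset of $\lambda^+$. The new ingredient is a substitute for it, namely the first member of the scale that reaches the characteristic function of $x$ infinitely often. We also ask only that the set of coordinates where this happens be almost {\it contained} in a prescribed set. Thanks to this, the game does not have to control the value of the index.

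\subsection{Organization}

Section 2 collects the facts about stationary sets and scales that we need. Section 3 proves Theorem 1.2. The set is defined in Subsection 3.1, shown to be stationary in Subsection 3.2, and shown not to reflect in Subsection 3.3. Section 4 deals with Corollary 1.3 and Theorem 1.4. In Section 5 we list the cases that our method does not reach.

\bigskip

\section{Stationary sets and scales}

\begin{Def} Let $X$ be an uncountable set, and $F : X^{<\omega} \rightarrow X$. For $u \subseteq X$, $\cl_F(u)$ denotes the closure of $u$ under $F$.
\end{Def}

The first fact is standard (see \cite{Jech}). In it and below, $\Theta$ is a large enough regular cardinal.

\begin{fact} Let $X$ be an uncountable set.
\begin{enumerate}[\rm (i)]
\item $S \subseteq \Pc(X)$ is stationary if and only if for each $F : X^{<\omega} \rightarrow X$, some member of $S$ is closed under $F$.
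\item Given $p \in H(\Theta)$, the collection of all sets $M \cap X$, where $M \prec H(\Theta)$ is countable and $X, p \in M$, contains a club subset of $\Pc(X)$.
\item Let $Y \subseteq X$ be uncountable. If $S \subseteq \Pc(X)$ is stationary, then so is $\{x \cap Y : x \in S\}$ in $\Pc(Y)$. If $T \subseteq \Pc(Y)$ is stationary, then so is $\{x \in \Pc(X) : x \cap Y \in T\}$.
\end{enumerate}
\end{fact}

\begin{Obs} If $\omega_2 \leq \mu \leq \lambda$, then $\WRP(\lambda)$ implies $\WRP(\mu)$.
\end{Obs}

{\bf Proof.} Lift a stationary $T \subseteq \Pc(\mu)$ to $\Pc(\lambda)$. If the lift reflects at $X$, then $T$ reflects at $X \cap \mu$. Both steps use Fact 2.2 (iii).
\hfill$\square$

\begin{fact} {\rm (Todorcevic \cite{Tod})} $\WRP(\omega_2)$ implies that $2^{\aleph_0} \leq \aleph_2$.
\end{fact}

For functions $f, g$ from $\omega$ to the ordinals, $f <^\ast g$ means that $f(n) < g(n)$ for all but finitely many $n$. For $a, b \subseteq \omega$, $a \subseteq^\ast b$ means that $a \setminus b$ is finite, and $a =^\ast b$ that $a \subseteq^\ast b \subseteq^\ast a$.

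\begin{Def} Let $\lambda$ be a singular cardinal of cofinality $\omega$. A {\it scale} for $\lambda$ consists of
\begin{itemize}
\item an increasing sequence $\langle \lambda_n : n < \omega \rangle$ of regular cardinals with supremum $\lambda$ and $\lambda_0 > \omega_1$ ;
\item a $<^\ast$-increasing, $<^\ast$-cofinal sequence $\vec f = \langle f_\alpha : \alpha < \lambda^+ \rangle$ in $\prod_{n < \omega} \lambda_n$.
\end{itemize}
An ordinal $\delta < \lambda^+$ of uncountable cofinality is a {\it better point} for $\vec f$ if there is a club subset $C$ of $\delta$ with the following property : for each $\beta \in C$, there is $m < \omega$ such that $f_\gamma(n) < f_\beta(n)$ whenever $\gamma \in C \cap \beta$ and $n \geq m$.

The scale is {\it better} if all ordinals less than $\lambda^+$ of uncountable cofinality are better points for it.
\end{Def}

The requirement that $\lambda_0 > \omega_1$ is harmless, since we may discard finitely many coordinates.

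\begin{fact} Let $\lambda$ be a singular cardinal of cofinality $\omega$. Then $\lambda$ carries a better scale in each of the following cases :
\begin{enumerate}[\rm (i)]
\item {\rm (\cite{CFM})} $\square^\ast_\lambda$ holds.
\item {\rm (Shelah \cite{ShCA}, see also \cite{SV})} $\lambda$ is the least cardinal $\mu > 2^{\aleph_0}$ such that $\cf(\mu) = \omega$ and $\mu^{\aleph_0} > \mu^+$.
\end{enumerate}
\end{fact}

\bigskip

\section{A set that does not reflect}

Throughout this section, $\lambda$ is a singular cardinal of cofinality $\omega$, and $\langle \lambda_n : n < \omega \rangle$ and $\vec f$ form a scale for $\lambda$. We do not assume that the scale is better unless we say so.

\subsection{First contact}

\begin{Def} For $X \subseteq \lambda$ and $n < \omega$, put

\centerline{$\chi_X(n) = \sup \{\xi + 1 : \xi \in X \cap \lambda_n\}$.}

We call $X$ {\it low} if $\chi_X(n) < \lambda_n$ for infinitely many $n$. For a low $X$, the {\it index} $\iota(X)$ is the least $\alpha < \lambda^+$ such that $\chi_X(n) \leq f_\alpha(n)$ for infinitely many $n$. The {\it contact set} of $X$ is

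\centerline{$c(X) = \{n < \omega : \chi_X(n) \leq f_{\iota(X)}(n)\}$.}
\end{Def}

The index exists because $\vec f$ is cofinal, and the contact set is infinite. Every subset of $\lambda$ of size less than $\lambda$ is low, and so is every subset of a low set.

\begin{Obs} Let $X$ be low. Then the following hold :
\begin{enumerate}[\rm (i)]
\item For $\alpha < \lambda^+$, $\alpha < \iota(X)$ if and only if $f_\alpha <^\ast \chi_X$.
\item $\iota(Y) \leq \iota(X)$ for all $Y \subseteq X$.
\item For each $\alpha < \iota(X)$, there is $x \in \Pc(X)$ with $\alpha < \iota(x)$.
\end{enumerate}
\end{Obs}

{\bf Proof.} (i) : If $\alpha < \iota(X)$, use the minimality of $\iota(X)$. If $\alpha \geq \iota(X)$, then $\chi_X(n) \leq f_{\iota(X)}(n) \leq f_\alpha(n)$ for all large enough $n \in c(X)$.

\medskip

(ii) : We have that $\chi_Y(n) \leq \chi_X(n)$ for all $n$.

\medskip

(iii) : For each $n$ with $f_\alpha(n) < \chi_X(n)$, pick $\xi_n \in X \cap \lambda_n$ with $\xi_n \geq f_\alpha(n)$. The set $x$ of these ordinals satisfies $f_\alpha <^\ast \chi_x$.
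\hfill$\square$

\medskip

Fix a sequence $\langle a_\rho : \rho < \omega_1 \rangle$ of infinite subsets of $\omega$, any two of which have finite intersection.

\begin{Def} $S(\vec f)$ denotes the set of all $x \in \Pc(\lambda)$ such that $x \cap \omega_1$ is an ordinal and $c(x) \subseteq^\ast a_{x \cap \omega_1}$.
\end{Def}

\subsection{Stationarity}

\begin{Def} Let $F : \lambda^{<\omega} \rightarrow \lambda$ and $\rho < \omega_1$. The game $G(F, \rho)$ has $\omega$ rounds, and round $n$ is played as follows :
\begin{itemize}
\item If $n \notin a_\rho$, then I picks $\eta_n < \lambda_n$, and II answers with $\xi_n$ such that $\eta_n \leq \xi_n < \lambda_n$.
\item If $n \in a_\rho$, then I does not move, and II picks $\xi_n < \lambda_n$.
\end{itemize}
The {\it outcome} of the play is the countable set $x = \cl_F(\rho \cup \{\xi_n : n \notin a_\rho\})$. II wins if $x \cap \omega_1 = \rho$, and moreover $x \cap \lambda_n \subseteq \xi_n$ for all $n \in a_\rho$.
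\end{Def}

If II loses a play, then $x$ has an element that lies in $\omega_1 \setminus \rho$, or in $\lambda_n \setminus \xi_n$ for some $n \in a_\rho$. This element is generated from $\rho$ and finitely many moves, so the loss is settled after finitely many rounds. By the Gale-Stewart theorem, the game is determined.

\begin{Lem} Let $F : \lambda^{<\omega} \rightarrow \lambda$. Then the set $B$ of all $\rho < \omega_1$ such that I has a winning strategy in $G(F, \rho)$ is nonstationary.
\end{Lem}

{\bf Proof.} Assume that $B$ is stationary. For $\rho \in B$, choose a winning strategy $\sigma_\rho$ for I, viewed as a function of the earlier moves of II. For $n < \omega$, put

\centerline{$h(n) = \sup \{\sigma_\rho(p) : \rho \in B,\ n \notin a_\rho$ and $p \in \prod_{k < n} \lambda_k\}$,}

where we only count those $p$ on which $\sigma_\rho$ is defined. There are fewer than $\lambda_n$ pairs $(\rho, p)$, so $h(n) < \lambda_n$.

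Select a countable $N \prec H(\Theta)$ such that $F$, $h$ and $\langle \lambda_n : n < \omega \rangle$ belong to $N$, and $\rho = N \cap \omega_1$ lies in $B$. Let I follow $\sigma_\rho$, and let II play
\begin{itemize}
\item $\xi_n = h(n)$ if $n \notin a_\rho$ ;
\item $\xi_n = \sup (N \cap \lambda_n)$ if $n \in a_\rho$.
\end{itemize}
These moves are legal. The outcome $x$ is included in $N$, since $\rho \subseteq N$, each $h(n)$ is in $N$, and $N$ is closed under $F$. Hence $x \cap \omega_1 = \rho$. For $n \in a_\rho$, the set $N \cap \lambda_n$ has no largest element, so $x \cap \lambda_n \subseteq N \cap \lambda_n \subseteq \xi_n$. Thus II defeats $\sigma_\rho$, a contradiction.
\hfill$\square$

\begin{Pro} For each stationary $T \subseteq \omega_1$, the set $\{x \in S(\vec f) : x \cap \omega_1 \in T\}$ is stationary in $\Pc(\lambda)$.
\end{Pro}

{\bf Proof.} Let $F : \lambda^{<\omega} \rightarrow \lambda$. By Lemma 3.5 and determinacy, there is $\rho \in T$ such that II has a winning strategy $\tau$ in $G(F, \rho)$.

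For $n \in a_\rho$, the move prescribed by $\tau$ in round $n$ depends only on the moves of I in earlier rounds. There are fewer than $\lambda_n$ possibilities for these. So there is $g \in \prod_{n < \omega} \lambda_n$ such that in every play where II follows $\tau$, $\xi_n \leq g(n)$ for all $n \in a_\rho$. Choose $\alpha < \lambda^+$ with $g <^\ast f_\alpha$.

Now let I play $\eta_n = f_\alpha(n)$ for each $n \notin a_\rho$, and let II follow $\tau$. The outcome $x$ is closed under $F$, and $x \cap \omega_1 = \rho$.

\medskip

{\bf Claim.} $c(x) \subseteq^\ast a_\rho$.

\medskip

{\bf Proof of the claim.} For $n \in a_\rho$, we have that $\chi_x(n) \leq \xi_n \leq g(n)$. Since $a_\rho$ is infinite and $g <^\ast f_\alpha$, it follows that $\iota(x) \leq \alpha$. Hence $f_{\iota(x)}(n) \leq f_\alpha(n)$ for all large enough $n$. On the other hand, if $n \notin a_\rho$, then $\xi_n \in x \cap \lambda_n$, so $\chi_x(n) > \xi_n \geq f_\alpha(n)$. Thus only finitely many members of $c(x)$ lie outside $a_\rho$, and the claim is proved.

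\medskip

By the claim, $x \in S(\vec f)$. Now apply Fact 2.2 (i).
\hfill$\square$

\subsection{The contact set settles down}

\begin{Def} A low set $X$ is {\it attained} if $\iota(x) = \iota(X)$ for some $x \in \Pc(X)$.
\end{Def}

\begin{Obs} Let $X$ be a low set that is not attained. Then $\iota(X)$ is a limit ordinal of uncountable cofinality. If moreover $\vert X \vert = \aleph_1$, then $\cf(\iota(X)) = \omega_1$.
\end{Obs}

{\bf Proof.} By Observation 3.2, the ordinals $\iota(x)$ for $x \in \Pc(X)$ are less than $\iota(X)$, and each $\alpha < \iota(X)$ is less than one of them. Any countably many of them are bounded by another one, since $\iota$ is monotone and $\Pc(X)$ is closed under countable unions. This gives the first assertion. If $\vert X \vert = \aleph_1$, then $\Pc(X)$ has a cofinal subset of size $\aleph_1$, which gives the second one.
\hfill$\square$

\begin{Lem} Let $X$ be an uncountable low set. Suppose that either $X$ is attained, or $\iota(X)$ is a better point for $\vec f$. Then there is an infinite $Q \subseteq \omega$ such that $\{x \in \Pc(X) : c(x) =^\ast Q\}$ contains a club subset of $\Pc(X)$.
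\end{Lem}

{\bf Proof.} Put $\delta = \iota(X)$.

\medskip

Case when $X$ is attained. Set $Q = c(X)$. Choose $x_0 \in \Pc(X)$ such that
\begin{itemize}
\item $\iota(x_0) = \delta$ ;
\item for each $n \notin Q$, there is $\xi \in x_0 \cap \lambda_n$ with $\xi \geq f_\delta(n)$.
\end{itemize}
Let $x \in \Pc(X)$ with $x_0 \subseteq x$. Then $\iota(x) = \delta$. For $n \in Q$, $\chi_x(n) \leq \chi_X(n) \leq f_\delta(n)$, whereas for $n \notin Q$, $\chi_x(n) > f_\delta(n)$. Hence $c(x) = Q$.

\medskip

Case when $X$ is not attained. Let $C$ witness that $\delta$ is a better point. Put

\centerline{$h(n) = \sup \{f_\gamma(n) : \gamma \in C\}$ \quad and \quad $Q = \{n < \omega : \chi_X(n) \leq h(n)\}$.}

For each $n \notin Q$, pick $\zeta_n \in X \cap \lambda_n$ with $\zeta_n \geq h(n)$, and set $z = \{\zeta_n : n \notin Q\}$.

\medskip

{\bf Claim 1.} $Q$ is infinite.

\medskip

{\bf Proof of Claim 1.} Otherwise $f_\gamma <^\ast \chi_z$ for every $\gamma \in C$. Then $\iota(z) \geq \sup C = \delta$, so $X$ is attained. This contradiction proves the claim.

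\medskip

Let $M \prec H(\Theta)$ be countable with $X, \vec f, \langle \lambda_n : n < \omega \rangle, \delta, C, z \in M$. Put $x = M \cap X$ and $\beta = \sup (M \cap \delta)$. Since $\delta$ has uncountable cofinality, $\beta < \delta$ and $M \cap \delta \subseteq \beta$. Furthermore $M \cap C$ is cofinal in $\beta$, so $\beta \in C$. Fix $m < \omega$ such that $f_\gamma(n) < f_\beta(n)$ whenever $\gamma \in C \cap \beta$ and $n \geq m$.

\medskip

{\bf Claim 2.} $\chi_x(n) \leq f_\beta(n)$ for all $n \in Q \setminus m$.

\medskip

{\bf Proof of Claim 2.} Let $\xi \in x \cap \lambda_n$. Then $\xi < \chi_X(n) \leq h(n)$, so $\xi < f_\gamma(n)$ for some $\gamma \in C$. As $\xi \in M$, such a $\gamma$ can be found in $M$, and hence in $C \cap \beta$. Then $\xi < f_\gamma(n) < f_\beta(n)$, which proves the claim.

\medskip

{\bf Claim 3.} $\iota(x) = \beta$.

\medskip

{\bf Proof of Claim 3.} By Claims 1 and 2, $\iota(x) \leq \beta$. Now let $\alpha \in M \cap \delta$. By Observation 3.2 (iii) and elementarity, there is $y \in M \cap \Pc(X)$ with $\alpha < \iota(y)$. Being countable, $y$ is included in $x$, so $\alpha < \iota(x)$. Thus $\beta \leq \iota(x)$, and the claim is proved.

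\medskip

By Claims 2 and 3, $Q \setminus m \subseteq c(x)$. On the other hand $z \subseteq x$, so for $n \notin Q$,

\centerline{$\chi_x(n) > \zeta_n \geq h(n) \geq f_\beta(n)$.}

Hence $c(x) \subseteq Q$. We have shown that $c(M \cap X) =^\ast Q$ for each $M$ as above, and it remains to apply Fact 2.2 (ii).
\hfill$\square$

\begin{Pro} Suppose that $S(\vec f)$ reflects at a low set $X$. Then $X$ is not attained, and $\iota(X)$ is an ordinal of uncountable cofinality that is not a better point for $\vec f$.
\end{Pro}

{\bf Proof.} Suppose not. Then by Observation 3.8, Lemma 3.9 applies. It gives an infinite $Q \subseteq \omega$ and a club $D \subseteq \Pc(X)$ such that $c(x) =^\ast Q$ for all $x \in D$. If $x \in D \cap S(\vec f)$, then $Q \subseteq^\ast a_{x \cap \omega_1}$. But $Q \subseteq^\ast a_\rho$ for at most one $\rho$. So there is $\rho < \omega_1$ such that $x \cap \omega_1 = \rho$ for all $x \in D \cap S(\vec f)$. Since $\omega_1 \subseteq X$, the set $\{x \in D : \rho \in x\}$ is a club subset of $\Pc(X)$. It is disjoint from $S(\vec f)$, a contradiction.
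\hfill$\square$

\subsection{Summary}

Theorem 1.2 is contained in part (i) of the next result.

\begin{Pro} \begin{enumerate}[\rm (i)]
\item If $\vec f$ is a better scale, then $S(\vec f)$ is stationary and reflects at no low set.
\item If $\WRP(\lambda)$ holds, then stationarily many ordinals in $\lambda^+$ of cofinality $\omega_1$ are not better points for $\vec f$.
\end{enumerate}
\end{Pro}

{\bf Proof.} (i) : By Propositions 3.6 and 3.10.

\medskip

(ii) : Suppose that $D$ is a club subset of $\lambda^+$ all of whose members of cofinality $\omega_1$ are better points for $\vec f$. Let $d$ be the increasing enumeration of $D$. Then $\vec g = \langle f_{d(\alpha)} : \alpha < \lambda^+ \rangle$ is a scale. Each $\delta < \lambda^+$ of cofinality $\omega_1$ is a better point for $\vec g$ : if $C$ is a witness for $d(\delta)$ and $\vec f$, then $d^{-1}(C)$ is one for $\delta$ and $\vec g$. By Propositions 3.6 and 3.10 and Observation 3.8, $S(\vec g)$ is stationary and reflects at no set of size $\aleph_1$.
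\hfill$\square$

\bigskip

\section{Consequences and limits}

\subsection{Arithmetic and squares}

\begin{Pro} Suppose that $\WRP(\lambda)$ holds, where $\lambda \geq \omega_2$. Then for each cardinal $\mu$ with $\omega_2 \leq \mu \leq \lambda$, the following hold :
\begin{enumerate}[\rm (i)]
\item If $\cf(\mu) = \omega$, then $\mu^{\aleph_0} = \mu^+$, and $\square^\ast_\mu$ fails.
\item If $\cf(\mu) > \omega$, then $\mu^{\aleph_0} = \mu$.
\end{enumerate}
\end{Pro}

{\bf Proof.} By Observation 2.3 and Theorem 1.2, no $\mu$ as in (i) carries a better scale. By Fact 2.4, each such $\mu$ is greater than $2^{\aleph_0}$. So (i) follows from Fact 2.6, applied for the first assertion to a least counterexample.

We prove (ii) by induction on $\mu$. By Fact 2.4, (i) and the induction hypothesis, $\nu^{\aleph_0} \leq \max(\aleph_2, \nu^+) \leq \mu$ for each cardinal $\nu < \mu$. Since each countable subset of $\mu$ is bounded, it follows that $\mu^{\aleph_0} = \mu$.
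\hfill$\square$

\medskip

What is new here is the case $\mu = \lambda$ of (i). At $\aleph_\omega$, much less than $\WRP$ is needed.

\begin{Cor} Suppose that each stationary subset of $\Pc(\aleph_\omega)$ reflects at some set of size less than $\aleph_\omega$. Then $\square^\ast_{\aleph_\omega}$ fails, and if $2^{\aleph_0} < \aleph_\omega$, then $\aleph_\omega^{\aleph_0} = \aleph_{\omega+1}$.
\end{Cor}

{\bf Proof.} By Theorem 1.2 and Fact 2.6.
\hfill$\square$

\subsection{First failure at the singular cardinal}

\begin{fact} \begin{enumerate}[\rm (i)]
\item {\rm (\cite{FMS})} If $\kappa$ is supercompact, then the L\'evy collapse $\Col(\omega_1, <\kappa)$ forces that $\WRP(\mu)$ holds for all $\mu \geq \omega_2$.
\item {\rm (Jensen, see \cite{CFM})} For each uncountable cardinal $\lambda$, there is a forcing that adds a $\square_\lambda$-sequence and adds no new $\lambda$-sequences of ordinals.
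\end{enumerate}
\end{fact}

\begin{Pro} Let $\lambda$ be a singular cardinal of cofinality $\omega$ such that $\WRP(\mu)$ holds whenever $\omega_2 \leq \mu < \lambda$. Then there is a generic extension with no new $\lambda$-sequences of ordinals in which
\begin{enumerate}[\rm (a)]
\item $\WRP(\mu)$ holds whenever $\omega_2 \leq \mu < \lambda$ ;
\item $\square_\lambda$ holds, and some stationary subset of $\Pc(\lambda)$ reflects at no set of size less than $\lambda$.
\end{enumerate}
\end{Pro}

{\bf Proof.} Force as in Fact 4.3 (ii). Let $\omega_2 \leq \mu < \lambda$. The set $\Pc(\mu)$ is unchanged, and by Proposition 4.1 it has size less than $\lambda$. So it has no new subsets. There are no new subsets of $\mu$ and no new functions from $\mu^{<\omega}$ to $\mu$ either. This gives (a). Since $\square_\lambda$ implies $\square^\ast_\lambda$, (b) follows from Fact 2.6 (i) and Theorem 1.2.
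\hfill$\square$

\subsection{First failure at its successor}

For a regular cardinal $\theta \geq \omega_2$, call a stationary $E \subseteq \theta$ {\it nonreflecting} if its members have cofinality $\omega$, and $E \cap \delta$ is nonstationary in $\delta$ for each $\delta < \theta$ of uncountable cofinality. The following is known, and its proof uses the game of \cite{Vel}. We include it for completeness.

\begin{fact} Let $\theta \geq \omega_2$ be a regular cardinal with a nonreflecting stationary subset $E$. Then $\WRP(\theta)$ fails.
\end{fact}

{\bf Proof.} Split $E$ into disjoint stationary sets $E_\rho$, for $\rho < \omega_1$. Let $S$ be the set of all $x \in \Pc(\theta)$ such that $x \cap \omega_1$ is an ordinal and $\sup x \in E_{x \cap \omega_1}$.

\medskip

{\bf Claim 1.} $S$ is stationary.

\medskip

{\bf Proof of Claim 1.} Let $F : \theta^{<\omega} \rightarrow \theta$. For $\rho < \omega_1$, consider the game in which, at round $n$, I picks $\eta_n < \theta$ and II picks $\xi_n$ with $\eta_n \leq \xi_n < \theta$. II wins if $\cl_F(\rho \cup \{\xi_n : n < \omega\}) \cap \omega_1 = \rho$. As before, this game is determined.

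Suppose that I has a winning strategy $\sigma_\rho$ for every $\rho$. Choose $\delta < \theta$ of cofinality $\omega$ that is closed under all the $\sigma_\rho$, and a countable cofinal $e \subseteq \delta$. Let $N \prec H(\Theta)$ be countable with $F, e \in N$, and put $\rho = N \cap \omega_1$. Then II defeats $\sigma_\rho$ by always answering with a member of $e$.

So II has a winning strategy $\tau$ for some $\rho$. Choose $\delta \in E_\rho$ above $\omega_1$ that is closed under $F$ and $\tau$. Let I list a cofinal subset of $\delta$, and let II follow $\tau$. Then $x = \cl_F(\rho \cup \{\xi_n : n < \omega\})$ has supremum $\delta$ and lies in $S$, which proves the claim.

\medskip

{\bf Claim 2.} $S$ reflects at no set $X$ of size $\aleph_1$.

\medskip

{\bf Proof of Claim 2.} Let $\omega_1 \subseteq X$, and put $\delta = \sup X$. If $X$ has a countable cofinal subset, then $\sup x = \delta$ for club many $x \in \Pc(X)$. Those among them that lie in $S$ all have the same intersection with $\omega_1$, so they form a nonstationary set. Otherwise $\cf(\delta) = \omega_1$, and there is a club $D \subseteq \delta$ disjoint from $E$. By Fact 2.2 (ii), $\sup x \in D$ for club many $x \in \Pc(X)$, and no such $x$ is in $S$. This proves the claim.
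\hfill$\square$

\begin{fact} \begin{enumerate}[\rm (i)]
\item {\rm (\cite{Laver})} If $\kappa$ is supercompact, then in some generic extension $\kappa$ is supercompact and remains so after any $\kappa$-directed closed forcing.
\item {\rm (See \cite{CFM}, \cite{Cum})} Let $\theta \geq \omega_2$ be regular. There is a two-step iteration $\mathbb{P} \ast \dot{\mathbb{T}}$ with a dense $\theta$-directed closed subset such that $\mathbb{P}$ adds a nonreflecting stationary subset of $\theta$. (The second step shoots a club through the complement of that set.)
\end{enumerate}
\end{fact}

\begin{Pro} Suppose that there is a supercompact cardinal. Then in some generic extension, $\WRP(\aleph_\omega)$ holds and $\WRP(\aleph_{\omega+1})$ fails.
\end{Pro}

{\bf Proof.} We may assume that $\kappa$ is as in the conclusion of Fact 4.6 (i). Put $\lambda = \kappa^{+\omega}$ and $\mathbb{Q} = \Col(\omega_1, <\kappa)$, and let $\mathbb{P} \ast \dot{\mathbb{T}}$ be given by Fact 4.6 (ii) for $\theta = \lambda^+$. Let $(H \ast K) \times G$ be generic for $(\mathbb{P} \ast \dot{\mathbb{T}}) \times \mathbb{Q}$, and set

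\centerline{$V_1 = V[H][G]$ \quad and \quad $V_2 = V[H \ast K][G]$.}

The forcing $\mathbb{P} \ast \dot{\mathbb{T}}$ adds no new $\lambda$-sequences of ordinals. So $\mathbb{Q}$ is still the L\'evy collapse in $V[H]$ and in $V[H \ast K]$, and $\lambda = \aleph_\omega$ in both $V_1$ and $V_2$. We show that $V_1$ is as desired.

Let $E \in V[H]$ be the nonreflecting stationary subset of $\lambda^+$ added by $\mathbb{P}$. Since $\vert \mathbb{Q} \vert = \kappa$, $E$ is stationary in $V_1$. It is still nonreflecting there, because an ordinal of uncountable cofinality in $V_1$ has uncountable cofinality in $V[H]$. By Fact 4.5, $\WRP(\lambda^+)$ fails in $V_1$.

\medskip

{\bf Claim.} $V_1$ and $V_2$ have the same $\lambda$-sequences of ordinals.

\medskip

{\bf Proof of the claim.} A $\lambda$-sequence of ordinals in $V_2$ has a $\mathbb{Q}$-name in $V[H \ast K]$ that is a subset of $V$ of size at most $\lambda$. This name belongs to $V$. So the sequence belongs to $V[G]$, and hence to $V_1$, which proves the claim.

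\medskip

Now let $S \in V_1$ be a stationary subset of $\Pc(\lambda)$. By the claim and Fact 2.2 (i), $S$ is stationary in $V_2$. The cardinal $\kappa$ is supercompact in $V[H \ast K]$, so by Fact 4.3 (i), $S$ reflects in $V_2$ at some $X$ of size $\aleph_1$. By the claim, $X$ belongs to $V_1$ and has size $\aleph_1$ there, and the two models compute $\Pc(X)$ in the same way. Stationarity is downward absolute, so $S$ reflects at $X$ in $V_1$. Thus $\WRP(\lambda)$ holds in $V_1$.
\hfill$\square$

\subsection{Summary}

Corollary 1.3 is a case of Proposition 4.1. Theorem 1.4 (i) follows from Fact 4.3 (i) and Proposition 4.4, and Theorem 1.4 (ii) is Proposition 4.7.

\begin{Rmk} Propositions 4.4 and 4.7 both start from a model of reflection and add a nonreflecting object on $\lambda^+$ without adding $\lambda$-sequences. A $\square_\lambda$-sequence is felt in $\Pc(\lambda)$, through the scale that it yields. A generic nonreflecting stationary set is not.
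\end{Rmk}

\bigskip

\section{Where the method stops}

\subsection{The case $\omega < \cf(\lambda) < \lambda$}

Here each countable subset of $\lambda$ is bounded, so it cannot be compared with a scale for $\lambda$, and Definition 3.1 has no counterpart. We do not know whether $\WRP$ can first fail at a singular cardinal of uncountable cofinality.

\subsection{Semistationary reflection}

The set $S(\vec f)$ need not be closed under passing to supersets with the same intersection with $\omega_1$, since this can change both the index and the contact set. So our proof says nothing about semistationary reflection. We do not know whether the theorem of \cite{SV} can also be moved from $\lambda^+$ to $\lambda$.

\bigskip

\end{document}
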